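\documentclass[a4paper]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Min}{min}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\thick}{thick}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfK}{\mathsf K}
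\newcommand{\sfT}{\mathsf T}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcV}{\mathcal V}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gam}{\varGamma}
\newcommand{\kos}[2]{{#1/\!\!/#2}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}

\title[Support without localization functors]{Support for triangulated categories\\ without localization functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benson, Iyengar, and Krause proved that a compactly generated triangulated category with a central action of a noetherian ring has exactly one notion of support satisfying four axioms. We give a short, self-contained proof. Support is defined directly from morphisms out of compact torsion objects. Existence then takes one maximality argument and one mapping telescope, and uniqueness takes two exact triangles. The local cohomology functors, on which the original proof rests, are obtained as a consequence.
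\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\hfill\begin{minipage}[t]{6.5cm}\small
``Zudem ist es ein Irrtum zu glauben, da\ss\ die Strenge in der Beweisf\"uhrung die Feindin der Einfachheit w\"are.''\smallskip

\noindent\footnotesize{\sc David Hilbert}, Mathematische Probleme
\end{minipage}

\vspace*{1em}

A theory of support attaches to an algebraic object the set of primes at which it can be seen. Foxby~\cite{Fo} did this for complexes over a commutative noetherian ring, and Benson, Carlson, and Rickard~\cite{BCR} for infinite dimensional representations of a finite group. Benson, Iyengar, and Krause~\cite{BIK} showed that these are instances of one construction, and that its outcome is forced by four properties. The purpose of this article is to give an elementary proof of their theorem.

Let $\sfT$ be a triangulated category with small coproducts, generated by a set $\sfG$ of compact objects, and let $R$ be a graded-commutative noetherian ring with a homomorphism to the graded center of $\sfT$. For objects $C$ and $X$, consider the graded $R$-module and the set of graded primes
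\[
H^*_C(X)=\bigoplus_{n\in\mathbb Z}\Hom_\sfT(C,\Sigma^nX)
\quad\text{and}\quad
\supp_RH^*(X)=\bigcup_{C\in\sfG}\supp_RH^*_C(X)\,.
\]
The support of a module is recalled in Section~\ref{se:cohomology}. Given $\mcU\subseteq\spec R$, we write $\cl\mcU$ for the set of primes containing a member of $\mcU$, and call $\mcU$ \emph{specialization closed} when $\cl\mcU=\mcU$. The following is \cite[Theorem~1]{BIK}, in its general form \cite[Theorem~5.15]{BIK}.

\begin{itheorem}\label{intro:main}
There is one and only one way to attach a subset $\supp_RX\subseteq\spec R$ to every object $X$ of $\sfT$ subject to these conditions.
\begin{enumerate}[{\quad\rm(1)}]
\item \emph{Cohomology:} $\cl(\supp_RX)=\cl(\supp_RH^*(X))$ for all $X$.
\item \emph{Orthogonality:} If $\cl(\supp_RX)\cap\supp_RY=\varnothing$, then $\Hom_\sfT(X,Y)=0$.
\item \emph{Exactness:} If $W\to X\to Y\to$ is an exact triangle, then
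\[
\supp_RX\subseteq\supp_RW\cup\supp_RY\,.
\]
\item \emph{Separation:} If $\mcV\subseteq\spec R$ is specialization closed, then every $X$ lies in an exact triangle $X'\to X\to X''\to$ with
\[
\supp_RX'\subseteq\mcV\quad\text{and}\quad\mcV\cap\supp_RX''=\varnothing\,.
\]
\end{enumerate}
\end{itheorem}

Call an object \emph{$\fp$-torsion} if each homogeneous element of $\fp$ acts nilpotently on it. We take as the definition of support the formula
\begin{equation}\label{eq:def}
\supp_RX=\{\fp\in\spec R\mid H^*_K(X)_\fp\neq0\text{ for some compact $\fp$-torsion }K\}\,.
\end{equation}
With this definition exactness is evident. The cohomology property holds for the reason that associated primes exist: a suitable maximal annihilator is prime. Separation and orthogonality are obtained by attaching cones to $X$ until no nonzero morphism from the relevant torsion objects is left. Along the way we get the second principal result of \cite{BIK}, in which $\Min_RM$ denotes the set of minimal elements of $\supp_RM$.

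\begin{itheorem}\label{intro:detection}
The support of $X$ is the union of the sets $\Min_RH^*_C(X)$, taken over all compact objects $C$. It is empty precisely when $X=0$.
\end{itheorem}

The proof in \cite{BIK} runs in the opposite direction. It first obtains functors $\gam_\mcV$ and $L_\mcV$ from an existence theorem for homological localizations, and establishes rules for composing them. Support is defined as the set of primes where a composite $\gam_\fp$ of two such functors does not vanish. To relate this to cohomology, one needs to know that localization of $R$-modules at $\fp$ is realized by one of the $L_\mcV$. This is \cite[Theorem~4.7]{BIK}, whose proof lifts injective modules to $\sfT$ by Brown representability and then applies a second representability theorem, for perfectly cogenerated categories. Our proof uses none of these steps. Apart from textbook commutative algebra, the only result it quotes is that the compact objects form the thick subcategory generated by $\sfG$, and for Theorem~\ref{intro:main} even this can be avoided; see Remark~\ref{rem:hypotheses}.

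The later accounts known to us also begin with localization functors. This is so for the notes \cite[\S3.1]{BIK:book}, for the variant \cite[Theorem~6.4]{BIK:cosupp}, and for Zou's extension of the theory to non-noetherian rings \cite[\S4]{Zou}. Sanders~\cite{Sa} proves a tensor triangulated analogue of Theorem~\ref{intro:main} from finite localizations and their composition rules, under the hypothesis that support detects vanishing. Nearest in spirit is \cite{BIK:small}, which defines support in a small triangulated category through localized Koszul objects and constructs local cohomology for cohomological functors. Krause's recent notes~\cite{Kr} likewise start from compact objects, by way of a theory of commuting thick subcategories.

The individual tools below are not new. Formula \eqref{eq:def} is a variant of a criterion that is derived in \cite[Proposition~5.12]{BIK}, and compact torsion objects are shown to generate the kernel of $L_\mcV$ in \cite[Theorem~6.4]{BIK}. Orthogonality is deduced from the detection of vanishing much as in \cite[\S5]{BIK}. Noetherian induction is used to detect vanishing by Neeman~\cite[\S2]{Ne:dr} and by Hovey, Palmieri, and Strickland~\cite[\S6]{HPS}. The telescope is the one of Bousfield~\cite{Bo}, Miller~\cite{Mi}, Neeman~\cite{Ne:loc}, and Rickard~\cite{Ri}. What we add is that the axioms can be verified straight from \eqref{eq:def}, by means of Lemma~\ref{le:prime}, together with a uniqueness argument that involves no functors.

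Section~\ref{se:cohomology} fixes notation, and Sections~\ref{se:support}--\ref{se:uniqueness} contain the proofs of both theorems. Section~\ref{se:local} is a complement: it identifies \eqref{eq:def} with the original definition and recovers the remaining results stated in the introduction of \cite{BIK} on local cohomology and on decompositions.

\section{Cohomological support}\label{se:cohomology}

Throughout, $\sfT$, $\sfG$, and $R$ are as in the introduction. Modules and ideals are graded, elements are homogeneous, and $M_\fp$ is the homogeneous localization of $M$ at $\fp$. We write $\mcV(\fp)$ for the set of primes containing $\fp$.

\subsection*{Modules}
For an $R$-module $M$, the set $\supp_RM$ consists of the primes $\fp$ such that a shift of the injective hull of $R/\fp$ is a summand of some term in the minimal injective resolution of $M$. We shall only need the more familiar set
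\[
\Supp_RM=\{\fp\in\spec R\mid M_\fp\neq0\}\,,
\]
which is empty only when $M=0$. The translation is standard.

\begin{lemma}\label{le:modules}
One has $\cl(\supp_RM)=\Supp_RM$. In particular, $\Min_RM$ is the set of minimal elements of $\Supp_RM$.
\end{lemma}

\begin{proof}
Recall that $\Supp_RN=\cl(\Ass_RN)$ for every module $N$ over the noetherian ring $R$, and that an essential extension of $N$ has the same associated primes as $N$. So if $I$ is the minimal injective resolution of $M$, then $\supp_RM=\bigcup_i\Ass_RI^i$, and the closure of this set is $\bigcup_i\Supp_RI^i$. Now $\Supp_RI^0=\Supp_RM$, and $\Supp_RI^{i+1}\subseteq\Supp_RI^i$ because $I^{i+1}$ is an essential extension of a quotient of $I^i$.
\end{proof}

\subsection*{Objects}
The action of $R$ provides a ring homomorphism $R\to\End^*_\sfT(X)=H^*_X(X)$ for each $X$. The actions of $R$ on $H^*_C(X)$ through $C$ and through $X$ agree up to sign, and an exact triangle in either variable induces a long exact sequence of $R$-modules. Signs and shifts of degree will play no role.

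Write $\thick(-)$ for the thick subcategory generated by an object or a set of objects. The category $\sfT^c$ of compact objects equals $\thick(\sfG)$, by \cite[Lemma~2.2]{Ne:loc}, and is therefore essentially small. For fixed $X$ and $\fp$, the objects $C$ with $H^*_C(X)_\fp=0$ form a thick subcategory. With Lemma~\ref{le:modules}, this gives
\begin{equation}\label{eq:big}
\Supp_RX:=\bigcup_{C\in\sfT^c}\Supp_RH^*_C(X)
=\bigcup_{C\in\sfG}\Supp_RH^*_C(X)=\cl(\supp_RH^*(X))\,.
\end{equation}
The set $\Supp_RX$ is unchanged by suspension. As $\sfG$ generates $\sfT$, it is empty if and only if $X=0$. The cohomology axiom now reads $\cl(\supp_RX)=\Supp_RX$.

\section{Support}\label{se:support}

In this section we verify the exactness and cohomology axioms and prove Theorem~\ref{intro:detection}.

\subsection*{Torsion objects}
For an object $K$, let $\nil K$ be the radical of the kernel of $R\to\End^*_\sfT(K)$. Thus $K$ is $\fp$-torsion when $\fp\subseteq\nil K$. Each element of $\nil K$ acts nilpotently on $H^*_K(X)$ and on $H^*_X(K)$, for every $X$. Hence
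\begin{equation}\label{eq:torsion}
H^*_K(X)_\fq=0=H^*_X(K)_\fq\quad\text{if $K$ is $\fp$-torsion and $\fp\not\subseteq\fq$.}
\end{equation}

Define $\supp_RX$ by \eqref{eq:def}. For $K$ compact, the functor $H^*_K(-)_\fp$ takes exact triangles to exact sequences and preserves coproducts. The next statement is therefore immediate.

\begin{proposition}\label{pr:exact}
Support satisfies the exactness axiom, is unchanged by suspension, and takes coproducts to unions. \qed
\end{proposition}

\subsection*{Detection}
For $r\in R$ of degree $d$, let $\kos Kr$ be a cone of $r\colon K\to\Sigma^dK$. For every $X$ the defining triangle yields, up to shifts of degree, an exact sequence
\begin{equation}\label{eq:cone}
0\lto H^*_K(X)/rH^*_K(X)\lto H^*_{\kos Kr}(X)\lto\{f\in H^*_K(X)\mid rf=0\}\lto0\,.
\end{equation}
The element $r$ and all elements of $\nil K$ act nilpotently on the outer terms, and so on the middle one. Taking $X=\kos Kr$ gives
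\begin{equation}\label{eq:nil}
\nil(\kos Kr)\supseteq\nil K+(r)\,.
\end{equation}

The following lemma is the heart of the proof.

\begin{lemma}\label{le:prime}
If $H^*_C(X)_\fq\neq0$, then there are a prime $\fp\subseteq\fq$ and a $\fp$-torsion object $K$ in $\thick(C)$ with $H^*_K(X)_\fp\neq0$.
\end{lemma}

\begin{proof}
Among the objects $K$ in $\thick(C)$ with $H^*_K(X)_\fq\neq0$, choose one for which the ideal $\fp=\nil K$ is maximal. This is possible as $R$ is noetherian. Set $M=H^*_K(X)_\fq$.

If $r\notin\fp$, then \eqref{eq:nil} and maximality force $H^*_{\kos Kr}(X)_\fq=0$, so $r$ acts bijectively on $M$, by \eqref{eq:cone}. If $r\in\fp$, then $r$ acts nilpotently on $M\neq0$, and so not bijectively. The elements outside $\fp$ are thus exactly those acting bijectively on $M$. They are closed under multiplication and include all elements outside $\fq$. Therefore $\fp$ is a prime contained in $\fq$, and $H^*_K(X)_\fp\cong M_\fp\cong M\neq0$.
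\end{proof}

\begin{corollary}\label{cor:cohomology}
One has $\cl(\supp_RX)=\Supp_RX$. Thus the cohomology axiom holds, and $\supp_RX=\varnothing$ if and only if $X=0$.
\end{corollary}

\begin{proof}
The set $\Supp_RX$ is specialization closed and contains $\supp_RX$, by definition. Each of its members contains a member of $\supp_RX$, by Lemma~\ref{le:prime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:detection}]
If $K$ is compact and $\fp$-torsion with $H^*_K(X)_\fp\neq0$, then $\fp\in\Min_RH^*_K(X)$, by \eqref{eq:torsion}. Conversely, let $\fq\in\Min_RH^*_C(X)$ with $C$ compact, and take $\fp\subseteq\fq$ and $K$ from Lemma~\ref{le:prime}. Since $K$ is in $\thick(C)$ and $H^*_K(X)_\fp\neq0$, also $H^*_C(X)_\fp\neq0$. Hence $\fq=\fp\in\supp_RX$. The last assertion is part of Corollary~\ref{cor:cohomology}.
\end{proof}

\section{Separation and orthogonality}\label{se:separation}

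Let $\mcV\subseteq\spec R$ be specialization closed, and let $\sfK$ be a set of representatives for the compact objects that are $\fp$-torsion for some $\fp\in\mcV$. Up to isomorphism, $\sfK$ is closed under $\Sigma^{\pm1}$. Call an object $Y$ \emph{$\mcV$-local} if $H^*_K(Y)=0$ for all $K\in\sfK$. By \eqref{eq:def}, the support of such an object is disjoint from $\mcV$.

\begin{proposition}\label{pr:telescope}
Every object $X$ lies in an exact triangle $X'\to X\xra{\eta}X''\to$ with the following properties.
\begin{enumerate}[{\quad\rm(a)}]
\item $X''$ is $\mcV$-local.
\item $\supp_RX'\subseteq\mcV$.
\item Each morphism from $X$ to a $\mcV$-local object factors through $\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $X_0=X$. Given $X_n$, let $P_n$ be the coproduct with one summand $K$ for each morphism $K\to X_n$ with $K\in\sfK$, and complete the evident morphism to an exact triangle
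\[
P_n\lto X_n\xra{\ u_n\ }X_{n+1}\lto\,.
\]
Define $X''$ by the exact triangle
\[
\coprod_{n\geq0}X_n\xra{\ 1-u\ }\coprod_{n\geq0}X_n\lto X''\lto\,,
\]
where $u$ has components $u_n$. Let $\eta$ be the induced morphism $X_0\to X''$, and complete it to an exact triangle to obtain $X'$. For compact $C$, the map induced by $1-u$ on $\bigoplus_nH^*_C(X_n)$ is injective, so $H^*_C(X'')$ is its cokernel:
\[
H^*_C(X'')\cong\colim_nH^*_C(X_n)\,.
\]

(a) For $K\in\sfK$ every morphism $K\to X_n$ factors through $P_n$. So all maps $H^*_K(u_n)$ vanish, and the colimit is zero.

(b) Let $C$ be compact and $\fq\notin\mcV$. No member of $\mcV$ is contained in $\fq$, so $H^*_C(P_n)_\fq=0$, by \eqref{eq:torsion}. Thus each $H^*_C(u_n)_\fq$ is bijective, and then so is $H^*_C(\eta)_\fq$. Hence $H^*_C(X')_\fq=0$.

(c) Let $f_0\colon X\to Y$ be a morphism with $Y$ a $\mcV$-local object. Since $\Hom_\sfT(P_n,Y)=0$, one finds successively $f_{n+1}\colon X_{n+1}\to Y$ with $f_{n+1}u_n=f_n$. The resulting morphism $\coprod_nX_n\to Y$ annihilates $1-u$, so it factors through $X''$.
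\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{intro:main}]
Exactness and cohomology are Proposition~\ref{pr:exact} and Corollary~\ref{cor:cohomology}. Separation follows from (a) and (b).

For orthogonality, suppose that $\mcV=\cl(\supp_RX)$ is disjoint from $\supp_RY$, and apply Proposition~\ref{pr:telescope} to both $X$ and $Y$. Rotating the two triangles, Proposition~\ref{pr:exact} gives
\begin{align*}
\supp_RX''&\subseteq(\supp_RX\cup\supp_RX')\setminus\mcV=\varnothing\,,\\
\supp_RY'&\subseteq(\supp_RY''\cup\supp_RY)\cap\mcV=\varnothing\,.
\end{align*}
So $X''=0=Y'$, by Corollary~\ref{cor:cohomology}. Then $Y\cong Y''$ is $\mcV$-local, and by (c) every morphism $X\to Y$ factors through $X''=0$.
\end{proof}

\section{Uniqueness}\label{se:uniqueness}

This section is independent of the previous two. Given two candidates for support, we separate an object first according to one and then according to the other.

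\begin{proof}[Proof of uniqueness in Theorem~\ref{intro:main}]
Let $\sigma$ and $\tau$ both satisfy (1)--(4). By (1) and \eqref{eq:big}, for every object $A$ the four sets
\[
\sigma(A)\,,\quad\sigma(\Sigma A)\,,\quad\tau(A)\,,\quad\tau(\Sigma A)
\]
have the same specialization closure, namely $\Supp_RA$. By symmetry it suffices to show that $\fp\notin\tau(X)$ implies $\fp\notin\sigma(X)$. Set $\mcV=\mcV(\fp)$ and $\mcW=\mcV\setminus\{\fp\}$; both sets are specialization closed.

Separation for $\tau$ gives an exact triangle
\[
A\lto X\lto B\lto\Sigma A\quad\text{with}\quad\Supp_RA\subseteq\mcW\quad\text{and}\quad\tau(B)\cap\mcW=\varnothing\,.
\]
Exactness gives $\tau(B)\subseteq\tau(X)\cup\tau(\Sigma A)$, so $\fp\notin\tau(B)$, and hence $\tau(B)\cap\mcV=\varnothing$.

Separation for $\sigma$ gives an exact triangle
\[
B'\lto B\lto B''\lto\Sigma B'\quad\text{with}\quad\Supp_RB'\subseteq\mcV\quad\text{and}\quad\sigma(B'')\cap\mcV=\varnothing\,.
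\]
The morphism $B'\to B$ is zero, by orthogonality for $\tau$, so $B''\to\Sigma B'$ has a section. That section is zero, by orthogonality for $\sigma$. Thus $B'=0$, and so $\sigma(B')=\varnothing$. Two applications of exactness now yield
\[
\sigma(X)\subseteq\sigma(A)\cup\sigma(B')\cup\sigma(B'')\subseteq\mcW\cup(\spec R\setminus\mcV)=\spec R\setminus\{\fp\}\,.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:hypotheses}
If one reads ``in $\thick(\sfG)$'' for ``compact'' from \eqref{eq:def} onwards, the proof of Theorem~\ref{intro:main} goes through without the equality $\sfT^c=\thick(\sfG)$.

Outside Lemma~\ref{le:modules}, the noetherian hypothesis is used once, to choose a maximal member of a family of radical ideals in Lemma~\ref{le:prime}. Both theorems therefore hold whenever $\spec R$ is a noetherian space, provided the support of a module $M$ is taken to mean $\Supp_RM$.
\end{remark}

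\section{Local cohomology}\label{se:local}

In this section we recover the functors of \cite{BIK} from Theorem~\ref{intro:main}.

\subsection*{Localization triangles}
Let $\mcV$ be specialization closed, and let $\sfT_\mcV$ be the full subcategory of objects $A$ with $\Supp_RA\subseteq\mcV$. By Lemma~\ref{le:modules}, this is the category so denoted in \cite[\S4]{BIK}. Let $X'\to X\to X''\to$ be any triangle as in the separation axiom. Then $X'$ is in $\sfT_\mcV$, and $H^*_A(X'')=0$ for all $A$ in $\sfT_\mcV$, by orthogonality. So $\Hom_\sfT(A,X')\to\Hom_\sfT(A,X)$ is bijective, and $X\mapsto X'$ is right adjoint to the inclusion of $\sfT_\mcV$. The triangle is thus unique up to isomorphism, and it is the localization triangle
\[
\gam_\mcV X\lto X\lto L_\mcV X\lto
\]
of \cite[Definition~4.6]{BIK}. Applying exactness to it and to its rotations gives
\begin{equation}\label{eq:split}
\supp_R\gam_\mcV X=\mcV\cap\supp_RX\quad\text{and}\quad\supp_RL_\mcV X=(\supp_RX)\setminus\mcV\,.
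\end{equation}

Set $\mcZ(\fp)=\{\fq\in\spec R\mid\fq\not\subseteq\fp\}$ and $\gam_\fp=L_{\mcZ(\fp)}\gam_{\mcV(\fp)}$. The first statement below is the definition of support in \cite{BIK}, and the second is \cite[Theorem~4.7]{BIK}.

\begin{corollary}
Let $X$ be an object and $\fp$ a prime.
\begin{enumerate}[{\quad\rm(1)}]
\item $\fp\in\supp_RX$ if and only if $\gam_\fp X\neq0$.
\item $H^*_C(L_{\mcZ(\fp)}X)\cong H^*_C(X)_\fp$ for every compact $C$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{eq:split} the support of $\gam_\fp X$ is $\{\fp\}\cap\supp_RX$. Now use Corollary~\ref{cor:cohomology}.

(2) Set $Y=L_{\mcZ(\fp)}X$. For $r\notin\fp$ the object $\kos Cr$ is in $\sfT_{\mcZ(\fp)}$, by \eqref{eq:nil}. So $H^*_{\kos Cr}(Y)=0$, and $r$ acts bijectively on $H^*_C(Y)$, by \eqref{eq:cone}. Hence $H^*_C(Y)\cong H^*_C(Y)_\fp$. The latter is isomorphic to $H^*_C(X)_\fp$, since $\fp\notin\mcZ(\fp)$ implies $H^*_C(\gam_{\mcZ(\fp)}X)_\fp=0$.
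\end{proof}

\subsection*{Decompositions}
A specialization closed set is \emph{connected} if it is not the union of two disjoint nonempty specialization closed subsets. We end with \cite[Theorem~3]{BIK}, following the argument given there.

\begin{corollary}
Every object $X$ is a coproduct of nonzero objects $X_i$ for which the sets $\cl(\supp_RX_i)$ are connected and pairwise disjoint. The summands $X_i\to X$ are unique up to isomorphism and reindexing.
\end{corollary}

\begin{proof}
Inclusion of primes generates an equivalence relation on $\Supp_RX$. Its classes $\mcV_i$ form the only partition of $\Supp_RX$ into nonempty connected specialization closed sets. Put $X_i=\gam_{\mcV_i}X$. Each prime in $\mcV_i$ contains a prime in $\supp_RX$, which again lies in $\mcV_i$. So $\cl(\supp_RX_i)=\mcV_i$, by \eqref{eq:split}.

Consider $\varepsilon\colon\coprod_iX_i\to X$ and a functor $F=H^*_K(-)_\fp$ with $K$ compact and $\fp$-torsion. If $\fp\in\mcV_i$, then $F$ vanishes on $L_{\mcV_i}X$ and on all $X_j$ with $j\neq i$. If $\fp$ is in no $\mcV_i$, then $F$ vanishes on the source and the target of $\varepsilon$. In either case $F(\varepsilon)$ is bijective. The cone of $\varepsilon$ thus has empty support, so $\varepsilon$ is invertible.

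If $X=\coprod_jY_j$ is another such decomposition, then the sets $\Supp_RY_j$ partition $\Supp_RX$, so after reindexing $\Supp_RY_i=\mcV_i$. The split triangle $Y_i\to X\to\coprod_{j\neq i}Y_j\to$ is then the localization triangle for $\mcV_i$.
\end{proof}

\end{document}
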